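\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\ren}{{\mathbb R}^N}
\newcommand{\ve}{\varepsilon}
\newenvironment{proof}{\par\smallskip\noindent{\sl Proof. \/}}{\unskip\null\hfill$\;\square$\vskip 0.3cm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{An Elliptic Construction of the Fundamental Solution for Anisotropic $p$-Laplacian Fast Diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feo, V\'azquez and Volzone proved that the anisotropic $p$-Laplacian evolution equation has self-similar fundamental solutions of every mass in the supercritical fast diffusion range. We give a short, self-contained proof of their theorem in its whole range, including the symmetry, monotonicity and decay of the profile. The profile is found directly in $\ren$, by one application of Schauder's theorem to a truncated stationary equation. The proof needs no theory of the Cauchy problem, no symmetrization, no smoothing effect and no sequence of approximate solutions. It also gives a smaller upper bound, valid in the whole space.
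\end{abstract}

\section{Introduction}

This paper is concerned with the Barenblatt solutions of the equation
\begin{equation}\label{APL}
u_t=\sum_{i=1}^N\big(|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}\qquad\mbox{in }\ \ren\times(0,+\infty),\quad N\ge2 .
\end{equation}
These are the self-similar solutions whose initial trace is a Dirac mass. No explicit formula is known for them when the $p_i$ are different. Their existence for fast diffusion is the main result of Feo, V\'azquez and Volzone \cite[Theorem 8.1]{FVV}, and our aim is to prove that theorem in a simpler way.

\medskip

\noindent{\bf The setting}. We keep the two hypotheses of \cite{FVV} throughout, and make no others:
\begin{equation}\tag{H1}
1<p_i<2\qquad\mbox{for }\ i=1,\dots,N,
\end{equation}
\begin{equation}\tag{H2}
\frac{N}{\bar p}:=\sum_{i=1}^N\frac1{p_i}<\frac{N+1}2 .
\end{equation}
The theorem provides a self-similar fundamental solution for each mass $M>0$. Its profile is nonnegative, is separately symmetric and nonincreasing (SSNI), and lies below an explicit function $\overline F$ far from the origin. It is restated below, with a better bound, as Theorem \ref{main}.

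\noindent$\bullet$ The proof in \cite{FVV} is dynamical. It builds the $L^2$ and $L^1$ semigroups, derives an $L^1$-$L^\infty$ estimate by anisotropic symmetrization, and compares solutions with a barrier in an exterior domain. It then finds periodic orbits of the rescaled flow and lets their period tend to zero.

\noindent$\bullet$ We solve the stationary equation itself. We cut the drift term at the level of an explicit barrier, which makes it a bounded and compact perturbation in the whole space. To exclude the zero solution we add a source proportional to the missing mass. The modified problem is solved by Schauder's theorem. For a small mass, five test functions show that the cut is inactive and that the source vanishes. Scaling gives the other masses, and the SSNI property is proved at the end by reflection. Apart from Schauder's theorem, we use only convex minimization and textbook facts on Sobolev functions.

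\medskip

\noindent{\bf Outline of the paper by sections.} Section \ref{sec.sss} fixes the exponents and the profile equation. Section \ref{sec.var} introduces the energy space and passes from profiles to solutions of \eqref{APL}. The barrier is studied in Section \ref{sec.bar}. The theorem is stated and proved in Section \ref{sec.ex}, and Section \ref{sec.com} collects some comments.

\medskip

\noindent{\bf Some related works}. Barenblatt solutions of \eqref{APL} with $p_i>2$ were constructed by Ciani and Vespri \cite{CV} and by Ciani, Mosconi and Vespri \cite{CMV}. The anisotropic porous medium equation is treated in \cite{FVVfast,FVVslow,FVVmixed} in the fast, slow and mixed regimes. To our knowledge, all previous constructions for unequal exponents go through the evolution problem.

Several of our ingredients are borrowed. The exponents, the energy space and the mass-changing scaling are those of \cite{FVV}, where the SSNI property is also obtained from Aleksandrov reflection. The minimum of one-dimensional very singular solutions appears in V\'azquez's work \cite{VazVSS} on the porous medium analogue of \eqref{APL}. Truncating a noncoercive drift, and estimating the $L^1$ norm by testing with truncations at small levels, are familiar in the theory of elliptic equations with convection, see Boccardo \cite{Boc} and the related paper of Droniou \cite{Dro}. The $L^\infty$ bound is the classical level-set argument of \cite{LU,Sta}. All these steps are carried out in full below, and no result of \cite{FVV} is used.

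\section{Self-similar solutions}\label{sec.sss}

Put
\[
q_i=\frac{p_i}{2-p_i},\qquad \beta=\sum_{i=1}^N\frac1{q_i}=\frac{2N}{\bar p}-N .
\]
Then (H2) says exactly that $\beta<1$. The self-similarity exponents are the positive numbers
\[
\alpha=\frac{N}{\bar p\,(1-\beta)}=\frac{N}{N\bar p-2N+\bar p},\qquad a_i=\frac1{p_i}+\frac{\alpha}{q_i}.
\]
In the notation of \cite{FVV}, $a_i=\alpha\sigma_i$. They satisfy
\begin{equation}\label{exps}
\sum_{i=1}^Na_i=\alpha,\qquad a_iq_i-\alpha=\frac1{2-p_i},\qquad \alpha-(\alpha+a_i)(p_i-1)=a_i-1 .
\end{equation}
We look for solutions of the form
\begin{equation}\label{sss}
B(x,t)=t^{-\alpha}F(t^{-a_1}x_1,\dots,t^{-a_N}x_N).
\end{equation}
Given two functions $u$ and $f$ of $y\in\ren$, let $J(u,f)$ be the vector field with components
\[
J_i(u,f)=|u_{y_i}|^{p_i-2}u_{y_i}+a_i\,y_if .
\]
The equation for the profile $F$ is
\begin{equation}\label{Stat}
\operatorname{div}J(F,F)=0\qquad\mbox{in }\ \mathcal D'(\ren).
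\end{equation}

\noindent$\bullet$ For $k>0$ let
\begin{equation}\label{Tk}
\mathcal T_kF(y)=k\,F(z),\qquad z_i=k^{1/q_i}y_i .
\end{equation}
Since $(1+1/q_i)(p_i-1)=1-1/q_i$, we have $J_i(\mathcal T_kF,\mathcal T_kF)(y)=k^{1-1/q_i}J_i(F,F)(z)$. Hence $\mathcal T_k$ preserves equation \eqref{Stat}. It multiplies the mass by $k^{1-\beta}$.

\medskip

Integrals without a domain are taken over $\ren$. We write $p_i'=p_i/(p_i-1)$, and $\chi_E$ for the characteristic function of $E$. The letter $C$ denotes positive constants that depend only on $N,p_1,\dots,p_N$.

\section{Variational setting}\label{sec.var}

We work in the reflexive Banach space
\[
X=\{u\in L^2(\ren):\ u_{x_i}\in L^{p_i}(\ren),\ i=1,\dots,N\},\qquad
\|u\|_X=\|u\|_2+\sum_i\|u_{x_i}\|_{p_i}.
\]
It is stable under truncation, and its elements have representatives that are absolutely continuous on almost all lines parallel to the axes.

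The space $C_c^\infty(\ren)$ is dense in $X$. Indeed, the functions $\operatorname{sign}(u)\min\{(|u|-\ve)_+,1/\ve\}$ tend to $u$ in $X$ as $\ve\to0$. They belong to $L^1\cap L^\infty$, so they can be cut off and mollified as usual. These approximations are nonnegative if $u$ is.

The operator $\mathcal A:X\to X'$ defined by
\[
\langle\mathcal Au,\varphi\rangle=\sum_i\int|u_{x_i}|^{p_i-2}u_{x_i}\,\varphi_{x_i}\,dx
\]
is continuous and monotone. An {\sl energy solution} of \eqref{APL} is a function $u\in C((0,\infty);X)$ such that
\begin{equation}\label{energy}
\int\big(u(t)-u(s)\big)\varphi\,dx=-\int_s^t\langle\mathcal Au(\tau),\varphi\rangle\,d\tau
\qquad\mbox{for all }\ \varphi\in X,\ 0<s<t .
\end{equation}
It is a {\sl fundamental solution of mass} $M$ if, in addition, $u(t)\in L^1(\ren)$ and $\int u(t)\varphi\,dx\to M\varphi(0)$ as $t\to0$ for every bounded continuous $\varphi$.

\begin{lemma}\label{lem.B}
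If $F\in X\cap L^1(\ren)$ solves \eqref{Stat}, then the function $B$ in \eqref{sss} is a fundamental solution of \eqref{APL} of mass $\int F\,dy$.
\end{lemma}

\begin{proof}
Dilations act continuously on Lebesgue spaces, so $B\in C((0,\infty);X)$. Write $\varphi^t(y)=\varphi(t^{a_1}y_1,\dots,t^{a_N}y_N)$, so that $\int B(t)\varphi\,dx=\int F\varphi^t\,dy$. Since all the $a_i$ are positive, the initial condition follows by dominated convergence. For $\varphi\in C_c^\infty(\ren)$, equation \eqref{Stat} and then the last identity in \eqref{exps} give
\[
\frac{d}{dt}\int F\varphi^t\,dy=\frac1t\sum_i\int a_iy_iF\,(\varphi^t)_{y_i}\,dy
=-\frac1t\langle\mathcal AF,\varphi^t\rangle=-\langle\mathcal AB(t),\varphi\rangle .
\]
We obtain \eqref{energy} by integration in time and density.
\end{proof}

\noindent{\bf Remark.} Energy solutions are also solutions in the semigroup sense of \cite{FVV}. Let $u$ be an energy solution, and let $v$ be the $L^2$ gradient flow of $\sum_i p_i^{-1}\int|v_{x_i}|^{p_i}dx$ that starts from $u(t_0)\in X$ at a time $t_0>0$. On each interval $(t_0,T)$ both functions are bounded in $X$, and their time derivatives are bounded in $X'$. The usual chain rule in the triple $X\subset L^2\subset X'$ gives $\frac{d}{dt}\|u-v\|_2^2=-2\langle\mathcal Au-\mathcal Av,u-v\rangle\le0$. Hence $u=v$ for $t\ge t_0$.

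\section{The upper barrier}\label{sec.bar}

Define
\begin{equation}\label{V}
V_i(s)=c_i|s|^{-q_i},\qquad c_i^{\,2-p_i}=2(p_i-1)\,q_i^{\,p_i-1},\qquad V(y)=\min_iV_i(y_i),
\end{equation}
with $V_i(0)=+\infty$. Note that $\mathcal T_kV=V$. By the choice of $c_i$, for $s\neq0$ we have
\begin{equation}\label{1D}
|V_i'|^{p_i-2}V_i'=-\frac{s\,V_i}{2(p_i-1)},\qquad \big(|V_i'|^{p_i-2}V_i'\big)'=\frac{V_i}{2-p_i}.
\end{equation}
Thus $t^{1/(2-p_i)}V_i(s)$ is the very singular solution of the one-dimensional equation. Our barrier, and the box on which it is flat, are
\[
G=\min\{1,V\},\qquad D=\{V>1\}.
\]

\begin{proposition}\label{prop.G}
The function $G$ belongs to $X\cap L^1(\ren)$ and satisfies
\begin{equation}\label{small}
\int\min\{G,\delta\}^2\,dy=o(\delta)\qquad\mbox{as }\ \delta\to0 .
\end{equation}
For every $i$ and every function $f$ with $|f|\le G$ we have
\begin{equation}\label{size}
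|y_if|^{p_i'}\le Cf^2,\qquad |G_{y_i}|^{p_i}\le CG^2\qquad\mbox{a.e.}
\end{equation}
Finally, $G$ is a supersolution outside $D$, in the sense that
\begin{equation}\label{super}
\int J(G,G)\cdot\nabla w\,dy\ge0\qquad\mbox{if }\ w\in X,\ \ w\ge0,\ \ w=0\mbox{ a.e. in }D .
\end{equation}
\end{proposition}

\begin{proof}
(i) The set $\{V>s\}$ is a box of volume $|D|\,s^{-\beta}$. Therefore $\int G\,dy=|D|\int_0^1s^{-\beta}ds$, which is finite by (H2). The integral in \eqref{small} is at most $\delta\int\min\{G,\delta\}\,dy$, and this is $o(\delta)$ by dominated convergence.

(ii) The function $G$ is Lipschitz. Up to a null set, $\ren$ is the disjoint union of $D$ and the open sets
\[
\Omega_i=\{y:\ V_i(y_i)<1,\ \ V_i(y_i)<V_j(y_j)\mbox{ for all }j\ne i\},
\]
and $G=V_i(y_i)$ in $\Omega_i$. If $|f|\le G$, then $|y_i|^{p_i}|f|^{2-p_i}\le c_i^{2-p_i}$. Hence $|y_if|^{p_i}\le C|f|^{2(p_i-1)}$, which is the first inequality in \eqref{size}. By \eqref{1D} we have $|G_{y_i}|^{p_i-1}\le C|y_i|G$ a.e., so the second inequality follows from the first. In particular, $G\in X$.

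(iii) By \eqref{exps}, the drift term is
\[
\sum_i(a_iy_iG)_{y_i}=\alpha G+\sum_ia_iy_iG_{y_i}=\alpha\chi_D-\sum_i\frac{G}{2-p_i}\,\chi_{\Omega_i}.
\]
To compute the diffusion term, fix a line parallel to the $y_i$-axis. It meets $\Omega_i$ in a set $\{|y_i|>r\}$ with $r>0$, and $G$ is constant on the rest of the line. So $|G_{y_i}|^{p_i-2}G_{y_i}$ is positive for $y_i<-r$, zero for $|y_i|<r$ and negative for $y_i>r$. Both of its jumps are downward. By \eqref{1D} and Fubini's theorem,
\[
\big(|G_{y_i}|^{p_i-2}G_{y_i}\big)_{y_i}\le\frac{G}{2-p_i}\,\chi_{\Omega_i}\qquad\mbox{in }\ \mathcal D'(\ren).
\]
Adding these relations, we get $\operatorname{div}J(G,G)\le\alpha\chi_D$. Since $J_i(G,G)\in L^{p_i'}$ by \eqref{size}, density allows us to test this inequality with any nonnegative $w\in X$. This proves \eqref{super}.
\end{proof}

We will also need a pointwise inequality for the flux.

\begin{lemma}
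If $u\in X$ and $0\le f\le G$, then at almost every point and for all $\xi\in\ren$
\begin{equation}\label{coer}
J(u,f)\cdot(\nabla u-\xi)\ \ge\ \frac12\sum_i|u_{y_i}|^{p_i}-C\Big(f^2+\sum_i|\xi_i|^{p_i}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The $i$-th term on the left is at least
\[
|u_{y_i}|^{p_i}-|u_{y_i}|^{p_i-1}|\xi_i|-a_i|y_if|\,|u_{y_i}|-a_i|y_if|\,|\xi_i| .
\]
Apply Young's inequality to the three products and use \eqref{size}.
\end{proof}

\noindent$\bullet$ The barrier of \cite[Proposition 7.1]{FVV} is $\overline F(y)=\big(\sum_i\gamma_i|y_i|^{q_i}\big)^{-1}$, where the $\gamma_i>0$ are any constants such that
\[
\gamma_i^{\,2-p_i}\le\frac{\min_j(a_jq_j-\alpha)}{2N(p_i-1)\,q_i^{\,p_i}} .
\]
By \eqref{exps} the numerator is at most $1/(2-p_i)$, so $(\gamma_ic_i)^{2-p_i}\le1/(Np_i)$. As $0<2-p_i<1$, this implies $\gamma_ic_i<1/N$. Hence $V(y)\sum_i\gamma_i|y_i|^{q_i}\le\sum_i\gamma_ic_i<1$ for $y\neq0$, that is,
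\begin{equation}\label{VF}
V<\overline F\qquad\mbox{in }\ \ren\setminus\{0\}.
\end{equation}

\section{Construction of the self-similar fundamental solution}\label{sec.ex}

A function $F\in X$ is called SSNI if, for each $i$, it is even in $y_i$ and nonincreasing in $|y_i|$ on almost every line parallel to the $y_i$-axis.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $M>0$. Then equation \eqref{APL} has a fundamental solution of mass $M$ of the self-similar form \eqref{sss}. Its profile $F_M\in X\cap L^1(\ren)$ is SSNI and satisfies
\begin{equation}\label{bound}
0\le F_M(y)\le\min\big\{CM^{\bar p\alpha/N},\,V(y)\big\}\qquad\mbox{for a.e. }y\in\ren .
\end{equation}
In particular, $F_M\le\overline F$ a.e. in $\ren$.
\end{theorem}

We first construct a profile of some mass $m\in(0,|D|\,]$, to be chosen below. The constants $C$ do not depend on $m$.

\subsection{The truncated problem}

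Let
\[
K=\{f\in L^1(\ren):\ 0\le f\le G\},\qquad g=\frac{\chi_D}{|D|}.
\]
We adjust the mass of a function $f\in K$ by setting
\[
Pf=\frac{m\,f}{\max\{m,\|f\|_1\}}+\big(m-\|f\|_1\big)_+\,g .
\]
Then $\int Pf\,dy=m$ and $0\le Pf\le2G$.

\begin{lemma}\label{lem.fix}
There is $F\in X$ such that, with $f=\min\{F_+,G\}$,
\begin{equation}\label{trunc}
\int J(F,f)\cdot\nabla\varphi\,dy=\int(Pf-F)\,\varphi\,dy\qquad\mbox{for all }\ \varphi\in X .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in K$ and $u\in X$ put
\begin{gather*}
\ell_f(u)=\int\Big(u\,Pf-\sum_ia_iy_if\,u_{y_i}\Big)dy,\\
I_f(u)=\int\Big(\frac{u^2}2+\sum_i\frac{|u_{y_i}|^{p_i}}{p_i}\Big)dy-\ell_f(u).
\end{gather*}
By \eqref{size}, the functionals $\ell_f$ form a bounded subset of $X'$. If $f_n\to f$ in $L^1$ with $f_n,f\in K$, then $f_n\to f$ in $L^2$, because $|f_n-f|\le G\le1$. So $Pf_n\to Pf$ in $L^2$, and \eqref{size} applied to $f_n-f$ shows that $\ell_{f_n}\to\ell_f$ in $X'$.

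The functional $I_f$ is continuous, strictly convex and coercive on $X$, so it has a unique minimizer $u_f$. Since $I_f(u_f)\le I_f(0)=0$, the minimizers form a bounded subset of $X$. Define
\[
\Phi:K\to K,\qquad \Phi(f)=\min\{(u_f)_+,G\}.
\]
Let $(f_n)$ be any sequence in $K$. By reflexivity and Rellich's theorem on balls, a subsequence of $(u_{f_n})$ converges to some $u$, weakly in $X$ and almost everywhere. Along it, $\Phi(f_n)\to\min\{u_+,G\}$ in $L^1$ by dominated convergence. Thus $\Phi(K)$ is relatively compact in $L^1$. If moreover $f_n\to f$ in $L^1$, then for every $v\in X$
\[
I_f(u)\le\liminf I_{f_n}(u_{f_n})\le\lim I_{f_n}(v)=I_f(v),
\]
so that $u=u_f$. Since this applies to every subsequence of $(f_n)$, the map $\Phi$ is continuous.

Schauder's theorem \cite[Corollary 11.2]{GT} states that a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact. Take $f=\Phi(f)$ and $F=u_f$. Then \eqref{trunc} is the Euler--Lagrange equation of $I_f$.
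\end{proof}

\subsection{Removal of the truncation and of the source}

\begin{proposition}\label{prop.prof}
There is $m>0$, depending only on $N,p_1,\dots,p_N$, for which the function $F$ of Lemma \ref{lem.fix} solves \eqref{Stat} and satisfies $0\le F\le G$ and $\int F\,dy=m$.
\end{proposition}

\begin{proof}
Each step uses one test function in \eqref{trunc}.

\smallskip

(i) {\sl $F$ is nonnegative.} Take $\varphi=\min\{F,0\}$. Since $f=0$ where $F<0$, we get
\[
\int\Big(\varphi^2+\sum_i|\varphi_{y_i}|^{p_i}\Big)dy=\int\varphi\,Pf\,dy\le0 ,
\]
and so $\varphi=0$.

\smallskip

(ii) {\sl The mass of $F$ is at most $m$.} Take $\varphi=\min\{F/\delta,1\}$ with $\delta>0$. On $\{F<\delta\}$ we have $f\le\min\{G,\delta\}$. Hence \eqref{coer} with $\xi=0$ gives
\[
\int F\varphi\,dy=\int\varphi\,Pf\,dy-\frac1\delta\int_{\{F<\delta\}}J(F,f)\cdot\nabla F\,dy
\le m+\frac C\delta\int\min\{G,\delta\}^2\,dy .
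\]
Letting $\delta\to0$ and using \eqref{small}, we find $\int F\,dy\le m$. Since $f\le F$, the definition of $P$ now reads
\begin{equation}\label{lambda}
Pf=f+\lambda g,\qquad \lambda:=m-\int f\,dy\ge0 .
\end{equation}

(iii) {\sl $F\le1$ if $m$ is small.} For $k>0$ take $\varphi=(F-k)_+$, and let $\mu(k)=|\{F>k\}|$. We have $f\le1$ and $(Pf-F)\varphi\le(2-F)_+F\le1$. So \eqref{coer} with $\xi=0$ yields
\[
\sum_i\int_{\{F>k\}}|F_{y_i}|^{p_i}\,dy\le C\mu(k).
\]
As $|s|\le1+|s|^{p_i}$, it follows that $\|\nabla\varphi\|_1\le C\mu(k)$. By H\"older's inequality and the Sobolev inequality $\|\varphi\|_{N/(N-1)}\le C\|\nabla\varphi\|_1$ in $W^{1,1}(\ren)$,
\[
\psi(k):=\int(F-k)_+\,dy\le C\mu(k)^{1+1/N}.
\]
The function $\psi(k)=\int_k^\infty\mu(s)\,ds$ is absolutely continuous, with $\psi'=-\mu$ a.e., and $\psi(0)\le m$ by (ii). The last inequality therefore says that
\[
\big(\psi^{1/(N+1)}\big)'\le-\kappa\qquad\mbox{a.e. on }\ \{\psi>0\},
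\]
where $\kappa>0$ depends only on $N,p_1,\dots,p_N$. We fix $m=\min\{|D|,\kappa^{N+1}\}$. If $\psi(1)$ were positive, integration over $(0,1)$ would give $\psi(1)^{1/(N+1)}\le m^{1/(N+1)}-\kappa\le0$. Hence $\psi(1)=0$, that is, $F\le1$.

\smallskip

(iv) {\sl The truncation is inactive.} Take $\varphi=(F-G)_+$, which vanishes in $D$ by (iii). Where $\varphi>0$ we have $f=G$ and $g=0$, so $Pf-F=-\varphi$ there by \eqref{lambda}. Subtracting \eqref{super} from \eqref{trunc}, we get
\[
\int\varphi^2\,dy+\sum_i\int_{\{F>G\}}\big(|F_{y_i}|^{p_i-2}F_{y_i}-|G_{y_i}|^{p_i-2}G_{y_i}\big)(F_{y_i}-G_{y_i})\,dy\le0 .
\]
All the terms are nonnegative, so $F\le G$. Thus $f=F$, and \eqref{trunc} becomes
\begin{equation}\label{source}
\int J(F,F)\cdot\nabla\varphi\,dy=\lambda\int g\varphi\,dy\qquad\mbox{for all }\ \varphi\in X .
\end{equation}

(v) {\sl The source vanishes.} We would like to test \eqref{source} with a constant. As a substitute, for $0<\delta<1$ we take
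\[
\varphi=2\min\{G,\delta\}-\min\{F,\delta\}\in X .
\]
Then $\varphi\ge\delta$ in $D$. Since $\{G<\delta\}\subset\{F<\delta\}$, we have
\[
\nabla\varphi=-(\nabla F-\xi)\,\chi_{\{F<\delta\}},\qquad\mbox{where }\ \xi=2\chi_{\{G<\delta\}}\nabla G .
\]
On $\{F<\delta\}$, the bound $F\le G$ and \eqref{size} give $F^2+\sum_i|\xi_i|^{p_i}\le C\min\{G,\delta\}^2$. By \eqref{source}, \eqref{coer} and \eqref{small},
\[
0\le\lambda\delta\le-\int_{\{F<\delta\}}J(F,F)\cdot(\nabla F-\xi)\,dy\le C\int\min\{G,\delta\}^2\,dy=o(\delta).
\]
Therefore $\lambda=0$. By \eqref{source} the function $F$ solves \eqref{Stat}, and by \eqref{lambda} its mass is $m$.
\end{proof}

\subsection{Scaling and reflection. Proof of Theorem \ref{main}}

(i) Let $F$ and $m$ be as in Proposition \ref{prop.prof}, and put
\[
F_M=\mathcal T_kF,\qquad k=(M/m)^{1/(1-\beta)}=(M/m)^{\bar p\alpha/N}.
\]
Then $F_M\in X$ solves \eqref{Stat}, has mass $M$, and satisfies $0\le F_M\le\mathcal T_kG=\min\{k,V\}$. This is \eqref{bound}, and $F_M\le\overline F$ follows from \eqref{VF}. By Lemma \ref{lem.B}, the function $B$ with profile $F_M$ is a fundamental solution of mass $M$. It remains to prove the SSNI property. We treat the first variable, the others being identical, and write $x=(x_1,x')$.

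\smallskip

(ii) Fix $h>0$. The reflected function $\widetilde B(x,t)=B(2h-x_1,x',t)$ is also an energy solution. Put
\[
w=B-\widetilde B,\qquad z=w_+\,\chi_{\{x_1>h\}},\qquad E(t)=\frac12\int z(t)^2\,dx .
\]
On almost every line parallel to the $x_1$-axis, $w(t)$ is absolutely continuous and vanishes at $x_1=h$. Hence $z(t)\in X$, with $\nabla z=\chi_{\{z>0\}}\nabla w$. For $0<s<t$, the convexity of $r\mapsto r_+^2/2$ and \eqref{energy} give
\[
E(t)-E(s)\le\int\big(w(t)-w(s)\big)z(t)\,dx=-\int_s^t\big\langle\mathcal AB(\tau)-\mathcal A\widetilde B(\tau),z(t)\big\rangle\,d\tau .
\]
The last integrand is continuous in $\tau$. It is nonnegative at $\tau=t$, because each function $r\mapsto|r|^{p_i-2}r$ is increasing. Therefore
\[
\limsup_{s\uparrow t}\frac{E(t)-E(s)}{t-s}\le0\qquad\mbox{for every }t>0 .
\]
Since $E$ is continuous, it is nonincreasing. On the other hand, \eqref{bound} and \eqref{exps} give $z\le B\le t^{1/(2-p_1)}V_1(h)$ in $\{x_1>h\}$. Thus
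\[
2E(t)\le M\,V_1(h)\,t^{1/(2-p_1)}\longrightarrow0\qquad\mbox{as }\ t\to0 ,
\]
and we conclude that $E\equiv0$.

\smallskip

(iii) At $t=1$ this means that
\[
F_M(y_1,y')\le F_M(2h-y_1,y')\qquad\mbox{for a.e. }y\mbox{ with }y_1>h .
\]
For almost every $y'$, the function $F_M(\cdot,y')$ is continuous and satisfies this inequality for all rational $h>0$ and all $y_1>h$. By continuity it does so whenever $y_1\ge h\ge0$. Taking $y_1=s$ and $h=(r+s)/2$, we get
\[
F_M(s,y')\le F_M(r,y')\qquad\mbox{whenever }\ |r|\le s .
\]
So $F_M(\cdot,y')$ is nonincreasing on $[0,\infty)$, and $F_M(s,y')\le F_M(-s,y')$ for $s\ge0$. The function $F_M(-y_1,y')$ also solves \eqref{Stat} and satisfies \eqref{bound}. The same argument applied to it gives the reverse inequality, so $F_M$ is even in $y_1$. This completes the proof. \hfill$\square$

\section{Comments}\label{sec.com}

\begin{itemize}
\item Hypothesis (H1) provides the one-dimensional profiles $V_i$. Hypothesis (H2) enters only in the form $\beta<1$. It makes $\alpha$ positive and $G$ integrable, and it lets $\mathcal T_k$ reach every mass.

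\item In the original variables, \eqref{bound} reads
\[
B(x,t)\le\min\Big\{CM^{\bar p\alpha/N}t^{-\alpha},\ \min_i\,c_i\big(t/|x_i|^{p_i}\big)^{1/(2-p_i)}\Big\}.
\]
The first bound is the one that \cite{FVV} derives from symmetrization. Here the isotropic Sobolev inequality in $W^{1,1}$ suffices, because only one small mass has to be treated and scaling then supplies the correct power of $M$.

\item We have not discussed the other results of \cite{FVV}, such as positivity, or uniqueness and asymptotic behaviour in the orthotropic case. They are not part of the existence theorem.
\end{itemize}

\noindent{\bf 2020 Mathematics Subject Classification.} 35K55, 35K67, 35A08, 35C06, 35J92.

\medskip

\noindent{\bf Keywords:} Anisotropic $p$-Laplacian, fast diffusion, Barenblatt solutions, stationary Fokker--Planck equation.

\end{document}
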